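\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BID}{\mathcal{BID}}

\begin{document}

\title{a direct proof of the bi-free L\'{e}vy-Khintchine formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the L\'{e}vy-Khintchine representation of Huang
and Wang for bi-freely infinitely divisible laws on the plane, with no
restriction on supports or moments. The law with prescribed parameters is
produced in one step: its Cauchy transform is written down, and the required
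positivity follows from the Cauchy-Schwarz inequality. Neither bi-free
convolution nor approximation by Gaussian and Poisson laws is used. The limit
theorem for sums of identically distributed bi-free pairs is recovered as a
corollary.
\end{abstract}

\maketitle

\section{introduction}

The aim of this paper is to derive the bi-free L\'{e}vy-Khintchine formula
directly from the definition of the partial $R$-transform.

In Voiculescu's bi-free probability \cite{V14,V15}, the \emph{partial
$R$-transform} of a probability measure $\mu$ on $\RR^2$ is
\begin{equation}\label{eq:R}
R_\mu(z,w)=1+zR_{\mu^{(1)}}(z)+wR_{\mu^{(2)}}(w)
-\frac{zw}{G_\mu\bigl(1/z+R_{\mu^{(1)}}(z),\,1/w+R_{\mu^{(2)}}(w)\bigr)},
\end{equation}
where $G_\mu$ is the Cauchy transform of $\mu$ and $R_{\mu^{(1)}}$,
$R_{\mu^{(2)}}$ are the free $R$-transforms of its marginals. This transform
linearizes bi-free convolution. Accordingly, a law $\nu$ is called bi-freely
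infinitely divisible when $R_\nu/n$ is a partial $R$-transform for every $n$.

Gu, Huang, and Mingo \cite{GHM} described the compactly supported laws of
this kind by means of cumulants and operators on the full Fock space. The
general description is the main result of Huang and Wang
\cite[Theorem 4.3]{HW}. It was later recast in terms of L\'{e}vy triplets by
Hasebe, Huang, and Wang \cite{HHW}, who deduce their version from \cite{HW}.
The difficult point is that every admissible set of parameters comes from a
\emph{positive} measure. In \cite{HW}, positivity is inherited from
Voiculescu's operator construction and linearization theorem for compactly
supported laws. It is then carried through a central limit theorem, a Poisson
limit theorem, two truncations, and a decomposition into Gaussian, product,
and Poisson parts. These steps rest on continuity theorems for transforms in
two variables and on the Bercovici-Pata theorem \cite{BP}.

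None of those steps is needed here. If the marginals of the desired law have
Cauchy transforms $G_1$ and $G_2$, and if $D$ is the mixed term of the
L\'{e}vy-Khintchine formula, then \eqref{eq:R} forces its Cauchy transform
to be
\begin{equation}\label{eq:G}
G(u,v)=\frac{G_1(u)G_2(v)}{1-D(G_1(u),G_2(v))}.
\end{equation}
This relation appears in \cite[Corollary 3.3]{HW} as a property of a law
already constructed. We take it as the construction. The new ingredient is the
identity \eqref{eq:squares}, which reduces the positivity of the underlying
measure to one application of the Cauchy-Schwarz inequality. Beyond textbook
analysis, we quote only the Poisson representation of positive separately
harmonic functions and the one-variable facts from \cite{BV} listed in
Section 2.2.

The paper is arranged as follows. Section 2 collects elementary properties of
the two transforms. Section 3 contains a compactness argument that yields the
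necessity of the formula. In Section 4 we prove positivity, then the main
result (Theorem \ref{thm:main}), and finally the limit theorems of \cite{HW}
(Corollary \ref{cor:limit}).

\section{analytic transforms}

\subsection{Two-dimensional Cauchy transforms}

We write $\CC^{+}$ and $\CC^{-}$ for the open upper and lower half-planes,
$\mu^{(1)}$ and $\mu^{(2)}$ for the marginals of a planar measure $\mu$, and
$\Rightarrow$ for convergence against bounded continuous functions. The
\emph{Cauchy transform} of a finite complex measure $\mu$ on $\RR^2$ is
\[
G_\mu(u,v)=\int\frac{d\mu(s,t)}{(u-s)(v-t)},\qquad u,v\notin\RR.
\]
It determines $\mu$, because the kernels span a dense subspace of
$C_0(\RR^2)$. The following criterion is of a standard type; see \cite{Nedic}
for related characterizations.

\begin{lem}\label{lem:cauchy}
Let $G$ be holomorphic on $(\CC\setminus\RR)^2$, with
$G(\bar u,\bar v)=\overline{G(u,v)}$ and $|G(u,v)|\le1/|\Im u\,\Im v|$.
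Suppose that
\[
P(u,v):=\tfrac12\,\Re\,[G(u,\bar v)-G(u,v)]\ge0,\qquad u,v\in\CC^+.
\]
Then $G=G_\nu$ for a finite positive measure $\nu$ on $\RR^2$.
\end{lem}

\begin{proof}
A nonnegative continuous function on the bidisk that is harmonic in each
variable is the Poisson integral of a finite positive measure on the torus
\cite[Section 2.1]{Rudin}. After a Cayley transform, this gives a finite
positive measure $\omega$ on $(\RR\cup\{\infty\})^2$ such that
\[
P(u,v)=\int k_u(s)k_v(t)\,d\omega(s,t),\qquad
k_u(s)=\frac{(1+s^2)\Im u}{|u-s|^2},\quad k_u(\infty)=\Im u.
\]
As $y\uparrow\infty$ we have $yk_{iy}(s)\uparrow1+s^2$, while
$y^2P(iy,iy)\le1$. By monotone convergence, $\omega$ is carried by $\RR^2$
and $\nu=(1+s^2)(1+t^2)\,\omega$ is finite. The displayed formula now reads
$P(u,v)=\frac12\Re[G_\nu(u,\bar v)-G_\nu(u,v)]$.

Put $E=G-G_\nu$. For fixed $v\in\CC^+$, the holomorphic function
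$u\mapsto E(u,\bar v)-E(u,v)$ on $\CC^+$ has zero real part and tends to $0$
at $i\infty$, so it vanishes. Hence, for fixed $u\in\CC^+$, the function
$v\mapsto E(u,v)=E(u,\bar v)$ is both holomorphic and antiholomorphic on
$\CC^+$. It tends to $0$ at $i\infty$, so it vanishes too. By conjugation,
$E=0$ everywhere.
\end{proof}

\subsection{$R$-transforms}

A \emph{Stolz angle} is a set
$\Delta=\{x-iy:|x|<\alpha y,\ 0<y<\beta\}$ with $\alpha,\beta>0$. Its
\emph{product domain} is $\Omega=(\Delta\cup\overline\Delta)^2$, the bar
denoting reflection in the real axis. Let $m$ be a probability measure on
$\RR$, and let $G_m(u)=\int(u-s)^{-1}dm(s)$. We say that the $R$-transform of
$m$ is \emph{defined on} $\Delta$ if there is a holomorphic function $R_m$ on
$\Delta$ with
\begin{equation}\label{eq:K}
K_m(z):=\frac1z+R_m(z)\in\CC^+,\qquad G_m(K_m(z))=z,\qquad
\lim_{y\to0^+}yR_m(-iy)=0.
\end{equation}
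It is extended to $\overline\Delta$ by reflection. We use the following facts
from \cite[Section 5]{BV}. The third is needed only for
Corollary \ref{cor:limit}.
\begin{enumerate}
\item[(F1)] Every $R_m$ is defined on some Stolz angle. It is unique there,
and it determines $m$.
\item[(F2)] For $\gamma\in\RR$ and a finite positive measure $\sigma$ on
$\RR$, the function $\gamma+\int\frac{z+s}{1-zs}\,d\sigma(s)$ is the
$R$-transform of a probability measure $\nu_\boxplus^{\gamma,\sigma}$, and it
determines the pair $(\gamma,\sigma)$.
\item[(F3)] Free convolution satisfies $R_{m\boxplus m'}=R_m+R_{m'}$. If
$m_n\Rightarrow m$, then $R_m$ and all $R_{m_n}$ are defined on one Stolz
angle, and $R_{m_n}\to R_m$ there.
\end{enumerate}

Now let $\mu$ be a probability measure on $\RR^2$ whose marginal
$R$-transforms are defined on $\Delta$. On $\Omega$, formula \eqref{eq:R}
reads
\[
R_\mu=zR_{\mu^{(1)}}(z)+wR_{\mu^{(2)}}(w)+1-\frac1{h_\mu},\qquad
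h_\mu(z,w)=\frac{G_\mu(K_{\mu^{(1)}}(z),K_{\mu^{(2)}}(w))}{zw}.
\]
As $w\to0$ along the imaginary axis, $wK_{\mu^{(2)}}(w)\to1$, so the functions
$t\mapsto1/[w(K_{\mu^{(2)}}(w)-t)]$ tend boundedly to $1$. Therefore
\begin{equation}\label{eq:h}
h_\mu(z,w)\to G_{\mu^{(1)}}(K_{\mu^{(1)}}(z))/z=1,
\end{equation}
and likewise with the variables exchanged. In particular, $R_\mu$ is
meromorphic on each of the four components of $\Omega$. An identity involving
$R$-transforms is understood to hold on some Stolz angle or product domain.
By the identity theorem, it then holds on every such domain on which both
sides are defined.

\begin{lem}\label{lem:R}
\leavevmode
\begin{enumerate}[$\qquad(1)$]
\item The function $R_\mu$ determines $\mu$. If $R_\nu=kR_\mu$, then
$R_{\nu^{(j)}}=kR_{\mu^{(j)}}$ for $j=1,2$.
\item Let $m,m'$ be laws on $\RR$ with $R_m=kR_{m'}$, where $k\ge1$. If $R_m$
is defined on $\Delta$, then so is $R_{m'}$.
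\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:h}, $R_\mu(z,iy)\to zR_{\mu^{(1)}}(z)$ and
$R_\mu(iy,w)\to wR_{\mu^{(2)}}(w)$ as $y\to0$. This proves the second claim.
It also shows that $R_\mu$ determines both $K_{\mu^{(j)}}$ and $h_\mu$, and
hence $G_\mu$ on an open subset of each component of $(\CC\setminus\RR)^2$.

(2) For $z\in\Delta$, the point $1/z+R_m(z)/k$ is a convex combination of
$1/z$ and $K_m(z)$, so it lies in $\CC^+$. The identity
$G_{m'}(1/z+R_m(z)/k)=z$ thus continues analytically to $\Delta$.
\end{proof}

\section{limit theorems and infinite divisibility}

\begin{defn}[\cite{HW}]
A probability measure $\nu$ on $\RR^2$ is \emph{bi-freely infinitely
divisible}, written $\nu\in\BID$, if for every $n\ge1$ there is a probability
measure $\mu_n$ on $\RR^2$ with $R_\nu=nR_{\mu_n}$.
\end{defn}

By Lemma \ref{lem:R}, these identities automatically hold on one domain
$\Omega$, independent of $n$.

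A \emph{quintuple} $\Lambda=(\gamma_1,\gamma_2,\rho_1,\rho_2,\rho)$ consists
of two real numbers, two finite positive Borel measures on $\RR^2$, and a
finite signed Borel measure on $\RR^2$. Put $\hat s=s/\sqrt{1+s^2}$ and
$\hat t=t/\sqrt{1+t^2}$. We call $\Lambda$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\hat t\,\rho_1=\hat s\,\rho,\qquad \hat s\,\rho_2=\hat t\,\rho,\qquad
\rho(\{0\})^2\le\rho_1(\{0\})\,\rho_2(\{0\}),
\end{equation}
where $0$ is the origin of $\RR^2$. For $z,w\notin\RR$, define
\begin{gather*}
R_\Lambda^{(1)}(z)=\gamma_1+\int\frac{z+s}{1-zs}\,d\rho_1,\qquad
R_\Lambda^{(2)}(w)=\gamma_2+\int\frac{w+t}{1-wt}\,d\rho_2,\\
D_\Lambda(z,w)=\int\frac{zw\sqrt{1+s^2}\sqrt{1+t^2}}{(1-zs)(1-wt)}\,d\rho,\\
R_\Lambda(z,w)=zR_\Lambda^{(1)}(z)+wR_\Lambda^{(2)}(w)+D_\Lambda(z,w).
\end{gather*}
These functions are holomorphic. Convergence of quintuples is understood
componentwise, and weakly for the measures. It implies pointwise convergence
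of all four functions, since the integrands are bounded and continuous in
$(s,t)$.

The kernel $p_z(s)=zs/(1-zs)$ is bounded by a multiple of $|\hat s|$ for fixed
$z\notin\RR$, and
\[
p_z(s)=\frac{zs}{1+s^2}+z\,\frac{z+s}{1-zs}\,\hat s^2.
\]
Given probability measures $\mu_n$ on $\RR^2$ and positive integers
$k_n\to\infty$, we set $\tau_n=k_n\mu_n$ and
\begin{equation}\label{eq:Ln}
\Lambda_n=\Bigl(\int\frac{s\,d\tau_n}{1+s^2},\ \int\frac{t\,d\tau_n}{1+t^2},\
\hat s^2\tau_n,\ \hat t^2\tau_n,\ \hat s\hat t\,\tau_n\Bigr).
\end{equation}
The three terms of $R_{\Lambda_n}(z,w)$ are then, in order,
\begin{equation}\label{eq:three}
\int p_z(s)\,d\tau_n,\qquad\int p_w(t)\,d\tau_n,\qquad
\int p_z(s)p_w(t)\,d\tau_n.
\end{equation}
The idea of comparing $k_nR_{\mu_n}$ with such integrals comes from \cite{BP}
in one variable and from \cite{HW} in two. We obtain both comparisons at once
by centering the resolvents, a device familiar from \cite{Haagerup,V15}.

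\begin{prop}\label{prop:compact}
Let $\nu_1,\nu_2$ be probability measures on $\RR$. Suppose, for $j=1,2$, that
$R_{\nu_j}$ and all $R_{\mu_n^{(j)}}$ are defined on $\Delta$ and that
$k_nR_{\mu_n^{(j)}}\to R_{\nu_j}$ pointwise there. Then:
\begin{enumerate}[$\qquad(1)$]
\item Every subsequence of $\{\Lambda_n\}$ has a convergent subsequence. Each
limit point $\Lambda$ is admissible and satisfies $R_\Lambda^{(j)}=R_{\nu_j}$.
\item At each point of $\Omega$, we have $h_{\mu_n}\to1$ and
$k_nR_{\mu_n}-R_{\Lambda_n}\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $(z,w)\in\Omega$. Put $r_n=R_{\mu_n^{(1)}}(z)$ and
\[
X_n(s)=\frac1{1+zr_n-zs}-1,
\]
and define $Y_n(t)$ in the same way from $w$ and $\mu_n^{(2)}$. By
\eqref{eq:K}, both functions have mean zero under $\mu_n$. Since $|1-zs|$ is
bounded below and $r_n\to0$,
\begin{equation}\label{eq:center}
k_n[p_z(s)-X_n(s)]=\frac{zk_nr_n}{(1-zs)(1+zr_n-zs)}
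\longrightarrow\frac{zR_{\nu_1}(z)}{(1-zs)^2}
\end{equation}
uniformly in $s$. Integration against $\mu_n$ gives
\begin{equation}\label{eq:mean}
\int p_z(s)\,d\tau_n=zR_{\nu_1}(z)\int\frac{d\mu_n}{(1-zs)^2}+o(1).
\end{equation}

The right side of \eqref{eq:mean} is bounded in $n$. For $z=-iy\in\Delta$
with $y\le1$, we have
\[
-\Re p_z(s)=\frac{y^2s^2}{1+y^2s^2}\ge y^2\hat s^2.
\]
So $\int\hat s^2d\tau_n$ is bounded, and hence
$\mu_n^{(1)}\Rightarrow\delta_0$. Now \eqref{eq:mean} shows that
$R_{\Lambda_n}^{(1)}\to R_{\nu_1}$ on $\Delta\cup\overline\Delta$. In
particular, the first entry of $\Lambda_n$ is bounded. Moreover,
$-\Re p_{-iy}(s)\ge1/2$ for $|s|\ge1/y$, so
\[
\limsup_{n\to\infty}\tau_n(\{|s|\ge1/y\})\le2y\,|R_{\nu_1}(-iy)|,
\]
which tends to $0$ with $y$. The same statements hold in the second variable.
The variations of the three measures in \eqref{eq:Ln} are dominated by
$\tau_n$ and by $(\hat s^2+\hat t^2)\tau_n$, so they are tight and bounded.
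Prokhorov's theorem supplies the convergent subsequences.

The two equalities in \eqref{eq:adm} hold for $\Lambda_n$, and they pass to a
limit point $\Lambda$ because $\hat s$ and $\hat t$ are bounded and
continuous. For each $x\in\RR$, the measure $\rho_1+2x\rho+x^2\rho_2$ is a
weak limit of the positive measures $(\hat s+x\hat t)^2\tau_n$. Its mass at
the origin is thus nonnegative for all $x$, which gives the inequality in
\eqref{eq:adm}. This proves (1).

For (2), the vanishing of the means gives
\[
h_{\mu_n}(z,w)=\int(1+X_n)(1+Y_n)\,d\mu_n=1+\int X_nY_n\,d\mu_n.
\]
In $L^2(\tau_n)$, the functions $p_z(s)$ and $p_w(t)$ have bounded norms, and
by \eqref{eq:center} they lie within $O(k_n^{-1/2})$ of $X_n$ and $Y_n$.
Therefore
\[
k_n[h_{\mu_n}(z,w)-1]=\int X_nY_n\,d\tau_n=D_{\Lambda_n}(z,w)+o(1)=O(1).
\]
Hence $h_{\mu_n}\to1$ and $k_n(1-1/h_{\mu_n})-D_{\Lambda_n}\to0$. The marginal
terms of $k_nR_{\mu_n}$ and of $R_{\Lambda_n}$ have the same limits, and (2)
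follows.
\end{proof}

\section{positivity and L\'{e}vy-Khintchine representations}

Fix an admissible quintuple $\Lambda$. We first write $D_\Lambda$ as an inner
product. On $\RR^2\setminus\{0\}$, let
$\tau=(\hat s^2+\hat t^2)^{-1}(\rho_1+\rho_2)$; this is the L\'{e}vy measure
of \cite[Section 3]{HHW}. By \eqref{eq:adm}, we have
$\hat t^2\rho_1=\hat s^2\rho_2$ and
$\hat s\hat t(\rho_1+\rho_2)=(\hat s^2+\hat t^2)\rho$, so that
\[
\rho_1=\hat s^2\tau,\qquad\rho_2=\hat t^2\tau,\qquad\rho=\hat s\hat t\,\tau
\qquad\text{on }\RR^2\setminus\{0\}.
\]
The inequality in \eqref{eq:adm} provides vectors $e_1,e_2\in\RR^2$ with
$|e_j|^2=\rho_j(\{0\})$ and $e_1\cdot e_2=\rho(\{0\})$. In the Hilbert space
$\CC^2\oplus L^2(\tau)$, with inner product linear in the first argument, put
\[
\xi_z=ze_1\oplus p_z(s),\qquad\eta_w=we_2\oplus p_w(t),\qquad z,w\notin\RR.
\]
Then $D_\Lambda(z,w)=\langle\xi_z,\eta_{\bar w}\rangle$ and
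$\|\eta_{\bar w}\|=\|\eta_w\|$. Direct computation gives
\begin{equation}\label{eq:im}
\begin{gathered}
\Im\frac{p_z(s)}z=-|p_z(s)|^2\,\Im\frac1z,\\
\Im R_\Lambda^{(1)}(z)=\Im z\int\frac{1+s^2}{|1-zs|^2}\,d\rho_1
=-\|\xi_z\|^2\,\Im\frac1z,
\end{gathered}
\end{equation}
and likewise in the second variable. Finally, set
\begin{equation}\label{eq:N}
N(z,w)=\frac{1-D_\Lambda(z,w)}{zw}
=\frac1{zw}-\rho(\{0\})-\int\frac{p_z(s)}z\,\frac{p_w(t)}w\,d\tau.
\end{equation}

The next lemma is the key step. Its proof was suggested by computing the norm
of a product of two resolvents applied to the vacuum in the Fock space model
of \cite{GHM}, but it makes no use of that model.

\begin{lem}\label{lem:pos}
If $z,w\in\CC^-$, $\|\xi_z\|<1$, and $\|\eta_w\|<1$, then
\[
\Re\Bigl[\frac1{N(z,\bar w)}-\frac1{N(z,w)}\Bigr]\ge0.
\]
\end{lem}

\begin{proof}
The numbers $A=N(z,w)$ and $B=N(z,\bar w)$ are nonzero, and $a=\Im(1/z)$ and
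$b=\Im(1/w)$ are positive. Write $\xi=\xi_z$, $\eta=\eta_w$, and
$\zeta=0\oplus p_z(s)p_w(t)$. This last vector lies in our Hilbert space
because $p_z$ is bounded. From \eqref{eq:N} and the first identity in
\eqref{eq:im}, we get
\[
A-B=\frac{2ib}z\bigl(1+\langle\zeta,\eta\rangle\bigr),\qquad
\bar A-B=-\frac{2ia}{\bar w}\bigl(1+\langle\xi,\zeta\rangle\bigr),
\]
and then
\[
\Re(A-B)=-2b\,\Im\Bigl[\frac1z+\int\frac{p_z(s)}z\,|p_w(t)|^2\,d\tau\Bigr]
=2ab\bigl(\|\zeta\|^2-1\bigr).
\]
Insert these values and $B=(1-\langle\xi,\eta\rangle)/(z\bar w)$ into the
elementary identity
\[
|A|^2\,\Re\Bigl[\frac1B-\frac1A\Bigr]=\Re\frac{(A-B)(\bar A-B)}B+\Re(A-B).
\]
With $\lambda=(1+\langle\zeta,\eta\rangle)/(1-\langle\xi,\eta\rangle)$, the
result is
\begin{equation}\label{eq:squares}
\begin{aligned}
\frac{|A|^2}{2ab}\,\Re\Bigl[\frac1B-\frac1A\Bigr]
&=2\Re\bigl[\lambda(1+\langle\xi,\zeta\rangle)\bigr]+\|\zeta\|^2-1\\
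&=\|\zeta+\lambda\xi\|^2-|\lambda-1|^2+|\lambda|^2\bigl(1-\|\xi\|^2\bigr).
\end{aligned}
\end{equation}
The definition of $\lambda$ says that
$\lambda-1=\langle\zeta+\lambda\xi,\eta\rangle$. Hence
$|\lambda-1|\le\|\zeta+\lambda\xi\|$ by the Cauchy-Schwarz inequality, and
\eqref{eq:squares} is nonnegative.
\end{proof}

\begin{prop}\label{prop:exist}
For every admissible $\Lambda$, there is a probability measure $\nu_\Lambda$
on $\RR^2$ with $R$-transform $R_\Lambda$. Its marginals are
$\nu_j=\nu_\boxplus^{\gamma_j,\rho_j^{(j)}}$, $j=1,2$, and its Cauchy
transform is \eqref{eq:G} with $G_j=G_{\nu_j}$ and $D=D_\Lambda$.
\end{prop}

\begin{proof}
By (F2), $R_{\nu_j}=R_\Lambda^{(j)}$. For $u,v\notin\RR$, write $z=G_1(u)$ and
$w=G_2(v)$. The equation $u=1/z+R_\Lambda^{(1)}(z)$ holds for $u$ in an open
subset of each half-plane by \eqref{eq:K}, hence for all $u\notin\RR$. By
\eqref{eq:im}, its imaginary part is $\Im u=(1-\|\xi_z\|^2)\Im(1/z)$. Since
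$\Im u$ and $\Im(1/z)$ have the same sign, this and its analogue in the second
variable yield
\begin{equation}\label{eq:ball}
1-\|\xi_z\|^2\ge|z\,\Im u|>0,\qquad 1-\|\eta_w\|^2\ge|w\,\Im v|>0.
\end{equation}
Consequently,
\[
|1-D_\Lambda(z,w)|\ge1-\|\xi_z\|\|\eta_w\|
\ge(1-\|\xi_z\|^2)(1-\|\eta_w\|^2)\ge|zw\,\Im u\,\Im v|.
\]
So the function $G(u,v)=1/N(G_1(u),G_2(v))$ of \eqref{eq:G} is holomorphic on
$(\CC\setminus\RR)^2$ and bounded by $1/|\Im u\,\Im v|$. It commutes with
conjugation, and Lemma \ref{lem:pos} gives the remaining hypothesis of
Lemma \ref{lem:cauchy}. Thus $G=G_\nu$ for a finite positive measure $\nu$.

Let $v=iy$ with $y\to\infty$. Then $iyw\to1$, so $\eta_w\to0$ by
\eqref{eq:ball}, and $D_\Lambda(z,w)\to0$. By dominated convergence,
\[
G_{\nu^{(1)}}(u)=\lim_{y\to\infty}iy\,G(u,iy)=G_1(u).
\]
Hence $\nu^{(1)}=\nu_1$, and similarly $\nu^{(2)}=\nu_2$. In particular, $\nu$
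is a probability measure. Finally, for $(z,w)$ in a small product domain,
substituting $u=K_{\nu_1}(z)$ and $v=K_{\nu_2}(w)$ in \eqref{eq:G} gives
$h_\nu=1/(1-D_\Lambda)$. This means that $R_\nu=R_\Lambda$.
\end{proof}

We can now prove the main result, which is \cite[Theorem 4.3]{HW}.

\begin{thm}\label{thm:main}
\emph{(Bi-free L\'{e}vy-Khintchine representation)} For a holomorphic function
$R$ on the product domain $\Omega$ of a Stolz angle, the following are
equivalent:
\begin{enumerate}[$\qquad(1)$]
\item $R=R_\nu$ for some $\nu\in\BID$.
\item There is a quintuple $(\gamma_1,\gamma_2,\rho_1,\rho_2,\rho)$ satisfying
\eqref{eq:adm} such that $R$ continues analytically to $(\CC\setminus\RR)^2$ as
\begin{align*}
R(z,w)={}&\gamma_1z+\gamma_2w+\int_{\RR^2}\frac{z^2+zs}{1-zs}\,d\rho_1(s,t)
+\int_{\RR^2}\frac{w^2+wt}{1-wt}\,d\rho_2(s,t)\\
&+\int_{\RR^2}\frac{zw\sqrt{1+s^2}\sqrt{1+t^2}}{(1-zs)(1-wt)}\,d\rho(s,t).
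\end{align*}
\end{enumerate}
The quintuple is then unique, and
$\nu^{(j)}=\nu_\boxplus^{\gamma_j,\rho_j^{(j)}}$ for $j=1,2$.
\end{thm}

\begin{proof}
Statement (2) says that $R=R_\Lambda$ for an admissible $\Lambda$. If it
holds, then every $\Lambda/n$ is admissible, and Proposition \ref{prop:exist}
gives $R=R_{\nu_\Lambda}=nR_{\nu_{\Lambda/n}}$. This proves (1). It also
identifies the marginals, because $R$ determines $\nu$.

Conversely, suppose that $R=R_\nu=nR_{\mu_n}$ for all $n$. By
Lemma \ref{lem:R}, Proposition \ref{prop:compact} applies with $k_n=n$ and
$\nu_j=\nu^{(j)}$. Along a subsequence, $\Lambda_n$ tends to an admissible
$\Lambda$, and $R_\nu=\lim R_{\Lambda_n}=R_\Lambda$ off the zero set of
$h_\nu$. Thus $R=R_\Lambda$.

It remains to prove uniqueness. The function $R$ determines $\nu$, hence the
pairs $(\gamma_j,\rho_j^{(j)})$ by (F2), and hence
$F(u,v)=D_\Lambda(1/u,1/v)$. Now
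\[
F(u,v)-F(i,v)-F(u,i)+F(i,i)=(i-u)(i-v)\,G_{\theta\rho}(u,v),
\]
where $\theta(s,t)=\sqrt{1+s^2}\sqrt{1+t^2}/[(i-s)(i-t)]$ has modulus one. So
$D_\Lambda$ determines $\rho$. We finish as in \cite{HW}. The relation
$\hat t\rho_1=\hat s\rho$ determines $\rho_1$ off the axis $\{t=0\}$, and the
rest of $\rho_1$ is given by
\[
\rho_1(S\times\{0\})=\rho_1^{(1)}(S)-\rho_1\bigl(S\times(\RR\setminus\{0\})\bigr)
\]
for Borel sets $S\subset\RR$. The same argument applies to $\rho_2$.
\end{proof}

The convergence criteria and the Khintchine type characterization in
\cite[Theorems 3.2, 3.6, 3.9 and Corollary 3.3]{HW} now follow as well.

\begin{cor}\label{cor:limit}
\emph{(Limit laws and convergence criteria)} Let $\mu_n$ be probability
measures on $\RR^2$ and let $k_n\to\infty$ be positive integers such that
$[\mu_n^{(j)}]^{\boxplus k_n}\Rightarrow\nu_j$ for $j=1,2$. With $\Lambda_n$
as in \eqref{eq:Ln}, the following are equivalent:
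\begin{enumerate}[$\qquad(1)$]
\item $k_nR_{\mu_n}$ converges pointwise on some product domain.
\item $k_n\int p_z(s)p_w(t)\,d\mu_n$ converges for all $z,w\notin\RR$.
\item The signed measures $k_n\hat s\hat t\,\mu_n$ converge weakly.
\item $\Lambda_n$ converges to a quintuple $\Lambda$.
\end{enumerate}
In this case, the limits in \emph{(1)--(3)} are $R_\Lambda$, $D_\Lambda$, and
$\rho$, and $R_\Lambda$ is the $R$-transform of the law $\nu_\Lambda\in\BID$,
whose marginals are $\nu_1$ and $\nu_2$. Every law in $\BID$ arises in this
way. If moreover $k_nR_{\mu_n}=R_{\pi_n}$ for probability measures $\pi_n$,
then \emph{(1)--(4)} hold if and only if $\pi_n$ converges weakly, and the
limit is then $\nu_\Lambda$.
\end{cor}

\begin{proof}
By (F3) and Lemma \ref{lem:R}(2), Proposition \ref{prop:compact} applies.
Along any subsequence with $\Lambda_n\to\Lambda$, that proposition and
\eqref{eq:three} show that the sequences in (1)--(3) tend to $R_\Lambda$,
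$D_\Lambda$, and $\rho$. All limit points $\Lambda$ share the pairs
$(\gamma_j,\rho_j^{(j)})$, since $R_\Lambda^{(j)}=R_{\nu_j}$. By the
uniqueness argument above, a limit point is therefore determined by any one of
$R_\Lambda$, $D_\Lambda$, and $\rho$. So each of (1)--(4) says that
$\{\Lambda_n\}$ has only one limit point. Theorem \ref{thm:main} gives
$\nu_\Lambda\in\BID$ and identifies its marginals. Any $\nu\in\BID$ is
obtained by taking $k_n=n$ and $R_{\mu_n}=R_\nu/n$.

For the last assertion, $\pi_n^{(j)}=[\mu_n^{(j)}]^{\boxplus k_n}$ by
Lemma \ref{lem:R}(1), so $\{\pi_n\}$ is tight. Suppose that
$\pi_n\Rightarrow\pi$ and $\Lambda_n\to\Lambda$ along a subsequence. Then
$G_{\pi_n}\to G_\pi$ locally uniformly, and
$K_{\pi_n^{(j)}}\to K_{\pi^{(j)}}$ by (F3), so $h_{\pi_n}\to h_\pi$ on a
product domain. Off the zero set of $h_\pi$, we get
$R_\pi=\lim k_nR_{\mu_n}=R_\Lambda$, whence $\pi=\nu_\Lambda$. Both sequences
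are relatively compact and $\Lambda\mapsto\nu_\Lambda$ is injective, so one
converges exactly when the other does.
\end{proof}

The law $\pi_n$ is the $k_n$-fold bi-free convolution of $\mu_n$
\cite{V15,HHW}, and its weak convergence already implies the hypothesis on the
marginals. Thus $\BID$ is precisely the class of weak limits of such
convolution powers.

\end{document}
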